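# A Complexity Dichotomy for Soft Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft constraints take their preference levels from a c-semiring. For crisp constraints, and for rational costs under addition, every finite language is known to be either tractable or NP-hard. We prove this dichotomy for a class of totally ordered c-semirings that includes all fair, all strictly monotonic and all finite ones, provided the language can assign constants to variables. The criterion is the same throughout: a language is hard when it enforces a hard crisp relation, and tractable otherwise. We remove the assumption on constants for every continuous t-norm, and for every fixed cut level in an arbitrary c-semiring. It cannot be removed in general. If P ≠ NP, there is a language of three constraints on four values, over a fair totally ordered c-semiring, that is neither tractable nor NP-hard. The main tool is a short proof that a linear relaxation is exact whenever symmetric instances have symmetric optima.

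**Keywords:** Soft Constraints, C-semirings, Valued Constraint Satisfaction, Dichotomy Theorems

## 1 Introduction

Soft constraint languages are parametric in the way preferences are measured. A c-semiring says how levels are compared and combined, so one framework covers fuzzy, probabilistic, weighted and prioritized constraints (Schiex et al. 1995; Bistarelli et al. 1997). Soft concurrent constraint programming keeps this generality (Bistarelli et al. 2006). So does its proof-theoretic account by Pimentel, Olarte and Nigam (2014), in which non-idempotent c-semirings require a new promotion rule. Over finite domains, all these formalisms lead to a basic question: for which languages can a best solution of the store be found efficiently?

For crisp constraints the answer is the dichotomy of Bulatov (2017) and Zhuk (2020). It extends to rational costs under addition (Kozik and Ochremiak 2015; Kolmogorov et al. 2017). That extension uses linear programming duality to obtain weighted averages of operations that improve every constraint. General c-semirings lack the structure this argument needs. One cost may be infinitely larger than another, and adding a cost may erase the difference between two solutions.

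This paper extends the dichotomy beyond that setting and shows that it has a limit.

1. For languages with constants, it holds over every *stable* totally ordered c-semiring (Theorem 2). Fair, strictly monotonic and finite ones are all stable.
2. Without constants, it holds for fixed cut levels over every c-semiring (Theorem 5), and for optimization over every continuous t-norm (Theorem 6).
3. Without constants, it fails over a fair totally ordered c-semiring, unless P = NP (Theorem 7).

Our arguments work with whole instances and their symmetries. The resulting algorithms perform no arithmetic in the c-semiring: they return polynomially many assignments, one of which is optimal.

**Organization.** Section 2 recalls soft constraints and the crisp dichotomy. Section 3 presents the main theorem, and Section 4 treats languages without constants. Section 5 discusses related work and the cases left open. The longer proofs are in the Appendix.

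## 2 Soft Constraint Problems

### 2.1 C-semirings

**Definition 1 (C-semiring).** A *c-semiring* is a commutative semiring $\langle A,+,\times,\bot,\top\rangle$, with zero $\bot$ and unit $\top\neq\bot$, in which $a+\top=\top$ for all $a$. It is ordered by $a\le b$ iff $a+b=b$. A *scale* is a totally ordered c-semiring.

Greater elements are better. We write $ab$ for $a\times b$. This operation is monotone and satisfies $ab\le a$. Scales are the valuation structures of Schiex et al. (1995), with the order reversed. We never use infinite sums.

**Instances.** The fuzzy and probabilistic scales are $[0,1]$ with minimum and with multiplication. More generally, each continuous t-norm makes $[0,1]$ a scale. The non-negative part of any totally ordered abelian group, together with $\infty$, is a scale of *costs*, where smaller is better. The lexicographic group $\mathbb R^r$ models $r$ levels of priority. Truncating addition at a fixed cost gives a scale with a budget.

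A scale is *strictly monotonic* if $a<b$ and $c\ne\bot$ imply $ca<cb$. In a *fair* scale (Cooper and Schiex 2004), $e\le c$ implies $e=cd$ for some $d$. This is the only property of fair scales that we use.

### 2.2 Languages and their complexity

**Definition 2 (Language).** A *language* $\Gamma$ on a finite set $D$ is a finite family of functions $f:D^k\to A$. An *instance* $I$ is a finite list of constraints $f(v_1,\dots,v_k)$, with repetitions allowed. The value $I(s)$ of an assignment $s$ is the product of the values of its constraints.

A crisp relation is identified with its $\{\top,\bot\}$-valued characteristic function. Equality can be eliminated by merging variables, so we use it freely. The language *has constants* if it contains the unary relation $\{a\}$ for each $a\in D$.

Over a scale, $\mathrm{SOFT}(\Gamma)$ asks for a list of assignments that contains an optimal one. It is *tractable* if such a list is computable in polynomial time. It is *NP-hard* if some NP-complete problem can be decided in polynomial time with any oracle for it.

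Using lists makes these notions meaningful even when comparisons in $A$ are not computable. If the values of two assignments can be compared in polynomial time, the problem is equivalent to finding an optimum.

A *polymorphism* of a set of crisp relations is an operation $g:D^p\to D$ that preserves each of them when applied coordinatewise. It is *cyclic* if $p\ge2$ and $g(x_1,\dots,x_p)=g(x_2,\dots,x_p,x_1)$.

**Theorem 1 (Bulatov et al. 2005; Barto and Kozik 2012; Bulatov 2017; Zhuk 2020).** Let $\Delta$ be a finite set of relations on $D$. If $\Delta$ has a cyclic polymorphism, then it has one of every prime arity $p>|D|$, and $\mathrm{CSP}(\Delta)$ is in P. Otherwise $\mathrm{CSP}(\Delta)$ is NP-complete.

We also use the following observation. Suppose a nonempty relation $R\subseteq D^V$ has a cyclic polymorphism $g$ of arity $p$, and is invariant under a permutation $\pi$ of $V$ with $\pi^p=\mathrm{id}$. Then, for $s\in R$,

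$$g(s,\ s\circ\pi,\ \dots,\ s\circ\pi^{p-1})\ \text{ is a $\pi$-invariant element of } R. \tag{1}$$

## 3 The Dichotomy for Languages with Constants

### 3.1 Stable scales and enforced relations

**Definition 3 (Stable scale).** A scale is *stable* if, whenever $ca=cb$ and $e\le c$, there is an $n$ with $e^na=e^nb$.

Thus a difference erased by some level is also erased by enough copies of any worse level. The three classes mentioned above are stable:

- In a fair scale, $n=1$ works.
- In a strictly monotonic scale, $ca=cb$ implies $a=b$ or $c=\bot$.
- In a finite scale, choose $n$ with $e^n=e^{n+1}$. Then $e^n=e^nc$.

**Definition 4 (Enforced relation).** An instance $J$ on variables $V$ *enforces* a nonempty relation $R\subseteq D^V$ if, for every $n\ge 1$,

$$J(s_1)\cdots J(s_n)>J(s'_1)\cdots J(s'_n)$$

whenever all the $s_j$ belong to $R$ and some $s'_j$ does not.

**Theorem 2 (Dichotomy).** Let $\Gamma$ be a language with constants over a stable scale. If every relation enforced by an instance of $\Gamma$ has a cyclic polymorphism, then $\mathrm{SOFT}(\Gamma)$ is tractable. Otherwise it is NP-hard.

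The hardness part needs neither stability nor constants. Suppose $J$ enforces $R$. In an instance of $\mathrm{CSP}(R)$, replace each constraint by a copy of $J$. If the original instance has a solution, every optimal assignment of the new one is a solution. Now apply Theorem 1.

For tractability we treat real costs, then lexicographic costs, and finally stable scales.

### 3.2 Symmetry and linear programming

A *network* $N$ consists of finitely many variables $v$, with nonempty domains $D_v\subseteq D$, and finitely many constraints $c$. Each constraint has a scope $(v_{c,1},\dots,v_{c,k})$ and a cost function $D^k\to\mathbb R\cup\{\infty\}$. The cost $N(s)$ is the sum of these costs, and is $\infty$ if some $s(v)\notin D_v$.

A *fractional assignment* gives each variable a probability distribution $\mu_v$ on $D_v$, and each constraint a distribution $\mu_c$ on its tuples of finite cost. The $i$-th marginal of $\mu_c$ must be $\mu_{v_{c,i}}$. Its cost is the sum of the expected costs. Fractional assignments form a rational polytope.

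An *$m$-cover* of $N$ is specified by permutations $\rho_{c,i}$ of $[m]=\{1,\dots,m\}$. It has a variable $(v,k)$ with domain $D_v$ for each $k\in[m]$. These variables form the *fibre* of $v$. It also has copies $c_1,\dots,c_m$ of each constraint $c$, where the $i$-th variable of $c_k$ is $(v_{c,i},\rho_{c,i}(k))$.

Averaging a finite-cost assignment of an $m$-cover gives a fractional assignment with $1/m$ of its cost. Every fractional assignment with denominator $m$ arises in this way: list $m$ values for each variable and $m$ tuples for each constraint, and match them.

**Definition 5 (Symmetric class).** A class $\mathcal F$ of functions $D^X\to\mathbb R\cup\{\infty\}$, where $X$ ranges over finite sets of variables, is *closed* if it contains equality (with costs $0$ and $\infty$) and is closed under:

- renaming and identifying variables;
- sums, and minimization over variables;
- multiplication by positive rationals, and addition of real numbers.

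It is *symmetric* if the following holds for all sufficiently large primes $p$: each $F\in\mathcal F$ that is invariant under a permutation $\pi$ of its variables with $\pi^p=\mathrm{id}$ has a $\pi$-invariant minimizer.

A network is *good* for $\mathcal F$ if

- **(G1)** for each $v$ and $a\in D_v$, some assignment $s$ of finite cost has $s(v)=a$;
- **(G2)** the total cost function of each of its covers belongs to $\mathcal F$.

**Theorem 3 (Exactness).** Let $N$ be good for a closed symmetric class. Then no fractional assignment of $N$ costs less than $\min N$.

The proof is in Appendix A. Condition (G2) does not require the individual constraints to belong to $\mathcal F$. This is essential for lexicographic costs, because the low-priority part of a constraint cannot be used without its high-priority part. The high-priority costs balance out over a whole cover, but need not do so on a single constraint.

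### 3.3 Lexicographic costs

Consider a language with costs in $\mathbb R^r\cup\{\infty\}$, ordered lexicographically. A *symmetry* of an instance is a permutation of its variables that preserves its multiset of constraints. We use the following condition.

> **(S)** For all sufficiently large primes $p$, every instance with a symmetry $\pi$ satisfying $\pi^p=\mathrm{id}$ has a $\pi$-invariant optimal assignment.

**Theorem 4 (Lexicographic costs).** A language with costs in $\mathbb R^r\cup\{\infty\}$ that has constants and satisfies (S) is tractable.

The proof is in Appendix B. For each level of priority, the algorithm solves linear programs and then prunes tuples with a crisp solver.

Priorities cannot simply be replaced by fixed weights. On $D=\{0,1\}$, take the constants together with

$$f(x,y)=(x+y,\ xy),\qquad g(x)=(\sqrt2\,(1-x),\ 0).$$

The first coordinate is linear, and every variable occurring in $f$ or $g$ has a nonzero coefficient. So this language is tractable.

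Now replace each cost $(a,b)$ by $a+\varepsilon b$, for any fixed $\varepsilon>0$. Form a clique of $f$-constraints on $p$ variables. Adding copies of $f(x,0)$ and $g(x)$, give all the variables the same linear coefficient in $(-\varepsilon,0)$. The optima set exactly one variable to $1$. By (1) they form a relation with no cyclic polymorphism of arity $p$, so the weighted language is NP-hard.

### 3.4 From lexicographic costs to stable scales

We now finish the proof of Theorem 2. Assume that every enforced relation has a cyclic polymorphism. By a *value* we mean $\top$, $\bot$, or a value of a function in $\Gamma$. Let $M$ be the monoid generated by the values.

Congruences on a finitely generated commutative monoid satisfy the ascending chain condition (Rédei 1965). Hence there is $K\ge1$ such that, for every value $g$, all $a,b\in M$ and all $n$,

$$g^na=g^nb\quad\Longrightarrow\quad g^Ka=g^Kb. \tag{2}$$

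Let $g$ be a value with $g^K\ne\bot$. By (2), no power of $g$ is $\bot$. Let $Z_g$ consist of the values that are at least some power of $g$, and let $M_g$ be the monoid they generate. Every value outside $Z_g$, including $\bot$, is strictly below every element of $M_g$.

Fix $y=g^Ky'$ with $y'\in M$, and compare $a,b\in M_g$ by comparing $ya$ with $yb$. This comparison is cancellative. Indeed, suppose $yac=ybc$ with $c\in M_g$. Some power of $g$ is at most $c$, so stability gives $g^nya=g^nyb$ for some $n$. Applying (2) to $y'a$ and $y'b$ gives $ya=yb$.

The resulting quotient of $M_g$ therefore embeds in a finitely generated totally ordered abelian group. By Hahn's theorem, that group embeds in some lexicographic $\mathbb R^r$. We obtain a monoid homomorphism $\kappa:M_g\to\mathbb R^r$ with

$$\kappa(a)\le\kappa(b)\iff ya\ge yb. \tag{3}$$

Define $\Gamma_{g,y}$ by replacing each value in $Z_g$ by its image under $\kappa$, and every other value by $\infty$. This language has constants.

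**The language $\Gamma_{g,y}$ satisfies (S).** Let $J$ be an instance. If its optimum is $\infty$, every constant assignment is optimal. Otherwise let $R$ be its set of optima. We claim that $J$, read over $\Gamma$, enforces $R$.

Take $s_j$ and $s'_j$ as in Definition 4. If some $s'_j$ uses a value outside $Z_g$, then $\prod J(s'_j)$ is below all of $M_g$. Otherwise the total cost of the $s'_j$ is strictly greater than that of the $s_j$. By (3), $y\prod J(s'_j)<y\prod J(s_j)$, and so $\prod J(s'_j)<\prod J(s_j)$. This proves the claim, and Theorem 1 together with (1) gives (S).

**The algorithm.** Let $s$ be an optimum of an instance $I$ of $\Gamma$. If $I(s)=\bot$, any assignment is optimal. Otherwise, let $g$ be the worst value taken by at least $K$ constraints under $s$, or $\top$ if there is no such value. Then $g^K\ne\bot$.

Let $I_0$ consist of all constraints whose value lies outside $Z_g$ and, if $g\ne\top$, of $K$ constraints with value $g$. Its size is bounded in terms of $\Gamma$. Put $y=I_0(s)$, which has the form $g^Ky'$.

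Remove $I_0$, fix its variables to their values under $s$, and read the result over $\Gamma_{g,y}$. The assignment $s$ has finite cost in this instance. By (3), each of its optima is an optimum of $I$.

There are polynomially many choices of $g$, $I_0$ and the fixed values, and they involve only finitely many languages $\Gamma_{g,y}$. Run the algorithm of Theorem 4 for every choice. Output all the assignments obtained, together with one arbitrary assignment. ∎

## 4 Computing without Constants

### 4.1 Cut levels

Agents in soft concurrent constraint programming compare the store with a cut level that is fixed in the program. For an upward closed set $U$ in any c-semiring, let $\mathrm{CUT}(\Gamma,U)$ ask whether $I(s)\in U$ for some assignment $s$.

**Theorem 5 (Cut levels).** For every c-semiring, language $\Gamma$ and upward closed set $U$, the problem $\mathrm{CUT}(\Gamma,U)$ is in P or is NP-complete. In the first case of the dichotomy, a witness can also be found in polynomial time.

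The proof is in Appendix C. The order may be partial here. In a finite c-semiring, computing the best level $\sum_s I(s)$ is equivalent to solving the finitely many problems with $U=\{x:x\not\le a\}$. Hence this computation is polynomial or NP-hard for every language over every finite c-semiring.

### 4.2 Continuous t-norms

**Theorem 6 (T-norms).** Over the scale of any continuous t-norm, $\mathrm{SOFT}(\Gamma)$ is tractable or NP-hard for every language $\Gamma$.

*Proof.* First consider multiplication. Taking logarithms gives costs in $\mathbb R\cup\{\infty\}$. An instance with finite optimum enforces its set of optima. So if (S) fails, the problem is NP-hard by (1) and Theorem 1.

Suppose (S) holds. Restrict $D$ to a minimal nonempty subset in which every instance has an optimum. This preserves (S), since (S) says that identifying the orbits of a symmetry does not change the optimal cost. If one element remains, the problem is trivial.

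Otherwise, for each $a\in D$ there is an instance, necessarily with finite optimum, all of whose optima use $a$. Take the disjoint union of these instances, and identify variables according to one optimum. This gives an instance $H$ on the variable set $D$, with finite optimum, all of whose optima are permutations of $D$. Choose such an $H$ with the fewest optima, and rename its variables so that the identity is optimal.

Let $f(t)<\infty$. For large $n$, the optima of $nH+f(t)$ are among those of $H$. By minimality the two sets coincide, so $f(e(t))=f(t)$ for every optimum $e$ of $H$. As $e$ is a permutation, it then preserves infinite costs too.

Now let $J$ be an instance with constants, with finite optimum and with a symmetry $\pi$ as in (S). Replace each variable fixed to $a$ by the variable $a$ of $H$, and add many copies of $H$. The result has an invariant optimum, which restricts to an optimum $e$ of $H$. Composing with $e^{-1}$ gives an invariant optimum of $J$. So (S) survives the addition of constants, and Theorem 4 applies.

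For a general continuous t-norm we use the Mostert–Shields theorem (see Klement et al. 2000). It provides disjoint open intervals $(a,b)$ on whose closures the t-norm is isomorphic to multiplication or to the Łukasiewicz t-norm. Arguments that are not in a common interval are combined by minimum.

The values of $\Gamma$ meet finitely many intervals, and have only finitely many products in each Łukasiewicz interval. So every value $I(s)$ lies in a fixed finite set $E$, or in one of finitely many multiplicative intervals $(a,b)$. For each such interval, let $\Gamma_{a,b}$ be the image of $\Gamma$ under the monotone homomorphism $x\mapsto\min(\max(x,a),b)$ onto $[a,b]$.

A solution of $\mathrm{SOFT}(\Gamma)$ solves each $\mathrm{SOFT}(\Gamma_{a,b})$, and decides each $\mathrm{CUT}(\Gamma,[e,1])$ with $e\in E$. So if one of these problems is NP-hard, so is $\mathrm{SOFT}(\Gamma)$. Otherwise all of them are tractable. Their outputs then include an optimum for $\Gamma$, because its value lies in $E$ or in one of the intervals. ∎

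### 4.3 A fair scale with no dichotomy

Let $\mathbb B$ be the scale of costs between $(0,0,0)$ and $(2,0,0)$ in lexicographic $\mathbb R^3$, with addition truncated at $\bot=(2,0,0)$. It is fair, so Theorem 2 applies to its languages with constants.

**Theorem 7 (No dichotomy).** If P ≠ NP, there is a language $\Gamma$ over $\mathbb B$, with three functions on a four-element domain, such that $\mathrm{SOFT}(\Gamma)$ is neither tractable nor NP-hard. The values of its assignments can be compared in polynomial time.

The proof is in Appendix D. Truncation allows one constraint to offer a bonus only once. An optimal solver must solve a hard problem exactly when this bonus outweighs a sum of rounding errors. The size of those errors is controlled by a single irrational number.

## 5 Concluding Remarks

For languages with constants over stable scales, enforced crisp relations are the only source of hardness. For rational costs, one can always pass to a subdomain on which constants may be added without changing the complexity. Theorems 2 and 7 show that this reduction fails for general soft constraints, unless P = NP.

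**Related Work.** Cohen et al. (2006) developed the classification of soft constraint languages. For rational costs, Thapper and Živný (2016) settled the finite-valued case. Kozik and Ochremiak (2015) proved the general hardness criterion, and Kolmogorov et al. (2017) proved tractability relative to the crisp dichotomy.

Theorem 3 generalizes the exactness theorem of that last paper, from which we take the idea of pruning before solving the linear relaxation. The induction that omits one of $m$ assignments goes back to Kolmogorov et al. (2015). Those proofs use fractional polymorphisms of the individual constraints. Ours assumes only a property of whole covers, which is what permits iteration over priorities.

The addition of constants in Theorem 6 adapts the usual core argument, and Theorem 7 uses the delayed diagonalization of Ladner (1975). Horčík et al. (2017) studied constraints over locally finite ordered monoids and related their complexity to that of crisp problems. Our results overlap with their setting for finite scales. Draisma et al. (2026) showed that the universal theory of totally ordered commutative monoids is decidable, a result about the scales themselves.

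**Future Work.** We have not settled languages with constants over unstable scales. A simple example of such a scale first minimizes an additive cost and then breaks ties by a crisp condition. The case of lexicographic costs without constants is also open. Finally, Theorem 7 uses a specially constructed real number, and we do not know whether a finitely presented scale can behave in the same way.

## References

- Barto, L. and Kozik, M. 2012. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. *Log. Methods Comput. Sci.* 8(1).
- Bistarelli, S., Montanari, U. and Rossi, F. 1997. Semiring-based constraint satisfaction and optimization. *J. ACM* 44(2).
- Bistarelli, S., Montanari, U. and Rossi, F. 2006. Soft concurrent constraint programming. *ACM Trans. Comput. Log.* 7(3).
- Bulatov, A. 2017. A dichotomy theorem for nonuniform CSPs. *FOCS*.
- Bulatov, A., Jeavons, P. and Krokhin, A. 2005. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34(3).
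- Cohen, D., Cooper, M., Jeavons, P. and Krokhin, A. 2006. The complexity of soft constraint satisfaction. *Artif. Intell.* 170(11).
- Cooper, M. and Schiex, T. 2004. Arc consistency for soft constraints. *Artif. Intell.* 154.
- Draisma, J., Metcalfe, G. and Santschi, S. 2026. The space of preorders on a commutative monoid. arXiv:2607.07473.
- Horčík, R., Moraschini, T. and Vidal, A. 2017. An algebraic approach to valued constraint satisfaction. *CSL*.
- Klement, E. P., Mesiar, R. and Pap, E. 2000. *Triangular Norms*. Kluwer.
- Kolmogorov, V., Krokhin, A. and Rolínek, M. 2017. The complexity of general-valued CSPs. *SIAM J. Comput.* 46(3).
- Kolmogorov, V., Thapper, J. and Živný, S. 2015. The power of linear programming for general-valued CSPs. *SIAM J. Comput.* 44(1).
- Kozik, M. and Ochremiak, J. 2015. Algebraic properties of valued constraint satisfaction problem. *ICALP*.
- Ladner, R. 1975. On the structure of polynomial time reducibility. *J. ACM* 22(1).
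- Pimentel, E., Olarte, C. and Nigam, V. 2014. A proof theoretic study of soft concurrent constraint programming. *Theory Pract. Log. Program.* 14(4–5).
- Rédei, L. 1965. *The Theory of Finitely Generated Commutative Semigroups*. Pergamon.
- Schiex, T., Fargier, H. and Verfaillie, G. 1995. Valued constraint satisfaction problems: hard and easy problems. *IJCAI*.
- Thapper, J. and Živný, S. 2016. The complexity of finite-valued CSPs. *J. ACM* 63(4).
- Zhuk, D. 2020. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5).

## Appendix A: Exactness of the Linear Relaxation

We prove Theorem 3. Fix a closed symmetric class $\mathcal F$.

A cover of a good network is good. It remains good if we add equalities within fibres, or unary costs from $\mathcal F$ that are finite on the relevant domain. For (G1), lift assignments of the original network so that they are constant on fibres. For (G2), a cover of the enlarged network is a cover of the original one, plus equalities and unary costs.

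We show by induction on $m$ that every $m$-cover of every good network $N$ has minimum $m\cdot\min N$. This suffices, since the fractional optimum is attained at a rational point. The case $m=1$ is trivial.

Let $m\ge2$, and let $Q$ be an $m$-cover of $N$ with some equalities added within fibres. Given $v$ and $i\ne j$, we show that $Q$ has a minimizer with $s(v,i)=s(v,j)$. Adding these equalities one at a time then yields a minimizer that is constant on every fibre, as required.

**Step 1: shrinking the set of minimizers.** For a unary $u\in\mathcal F$ that is finite on $D_v$, put

$$\bar u(s)=\sum_{k=1}^m u(s(v,k)).$$

If some $\bar u$ is not constant on the minimizers of $Q$, replace $Q$ by $Q+\varepsilon\bar u$, for a small rational $\varepsilon>0$. The new minimizers form a proper subset of the old ones. The new network is still an $m$-cover of a good network, with equalities added.

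After finitely many replacements, every $\bar u$ is constant on the set $O$ of minimizers. Define

$$F(a,b)=\min\{Q(s):s(v,i)=a,\ s(v,j)=b\}-\min Q,\qquad u(a)=\min_bF(a,b).$$

Both functions are non-negative and belong to $\mathcal F$. By (G1) and lifting, $F(a,a)<\infty$ for all $a\in D_v$. So $\bar u$ has a constant value $\sigma\ge0$ on $O$. Also $u(s(v,i))=0$ for $s\in O$.

**Step 2: $\sigma=0$.** Let $Q'$ be $Q$ with the cost $\varepsilon u$ added at each $(v,k)$ with $k\ne i$. This network is good. For small rational $\varepsilon>0$,

$$\min Q'=\min Q+\varepsilon\sigma.$$

Take $s\in O$, and define a fractional assignment of $Q'$ with denominator $m-1$ as follows.

- Give $(w,k)$ the uniform distribution on the multiset $\{s(w,k'):k'\ne k\}$.
- Give $c_k$ the uniform distribution on the tuples that $s$ assigns to the other $m-1$ copies of $c$.

The marginals agree because the $\rho_{c,\cdot}$ are permutations. If $(w,k)=(w,k')$ is one of the added equalities, then $s$ satisfies it. The two variables therefore receive the same distribution, and the equality can be satisfied at no cost.

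The cost of this fractional assignment is

$$\min Q+\frac{\varepsilon}{m-1}\sum_{k\ne i}\bigl(\sigma-u(s(v,k))\bigr)=\min Q+\varepsilon\,\frac{m-2}{m-1}\,\sigma.$$

By the induction hypothesis it is at least $\min Q'$. Hence $\sigma=0$.

**Step 3: obtaining the equality.** Consider the digraph of pairs $(a,b)$ with $F(a,b)=0$. It has an edge. By Step 2, the head $b$ of every edge satisfies $u(b)=0$, so it has an outgoing edge. Hence there is a cycle, say of length $q$ through $a_0$.

For a prime $p$, the function

$$\sum_{t\in\mathbb Z_p}F(x_t,x_{t+1})$$

belongs to $\mathcal F$. Its minimum is at most $qF(a_0,a_0)$: go around the cycle $\lfloor p/q\rfloor$ times and then stay at $a_0$. It is invariant under rotation, so for large $p$ it has a constant minimizer. Thus

$$p\min_aF(a,a)\le qF(a_0,a_0)<\infty$$

for arbitrarily large $p$. It follows that $F(a,a)=0$ for some $a$, which gives the required minimizer. ∎

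## Appendix B: Lexicographic Costs

We prove Theorem 4. We may restrict attention to inputs $I$ that have finite optimum and in which every variable occurs in a constraint.

For $0\le l\le r$, let $O_l(I)$ be the set of finite-cost assignments that are lexicographically optimal in the first $l$ coordinates. Let $R_c^l$ be its projection onto the scope of $c$. Write $o_l(I)$ for the $l$-th coordinate of the optimal cost.

For $l<r$, define a network $N_l(I)$ with the variables and scopes of $I$. Its domains are the projections of $O_l(I)$. On $R_c^l$, the cost of $c$ is the $(l+1)$-st coordinate of its original cost, and elsewhere it is $\infty$. Let $\mathcal F_l$ be the least closed class containing the constants and the cost functions of all covers of all the networks $N_l(I)$.

We use an elementary fact about linear programs:

> **(∗)** If $\mu$ is an optimal fractional assignment, then every fractional assignment $\nu$ whose support is contained in that of $\mu$ is optimal.

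Indeed, $\mu+\varepsilon(\mu-\nu)$ is a fractional assignment for small $\varepsilon>0$.

### B.1 Exactness at every level

**Lemma 1.** For every $l<r$ and every $I$:

1. the finite-cost assignments of $N_l(I)$ are exactly those in $O_l(I)$;
2. $\mathcal F_l$ is symmetric;
3. every fractional assignment of $N_l(I)$ costs at least $o_{l+1}(I)$, with equality if it is supported on the relations $R_c^{l+1}$.

*Proof.* We use induction on $l$.

(1) An assignment with all its scopes in the $R_c^l$ has finite cost in $I$. By part 3 at the earlier levels, its first $l$ coordinates are optimal. The converse holds by definition.

(2) Each $F\in\mathcal F_l$ has the form

$$F(x)=\beta+\alpha\min_y\Sigma(x,y),\qquad\alpha>0,$$

where $\Sigma$ is a sum of constants, equalities and cover costs. Suppose $F$ is invariant under $\pi$, with $\pi^p=\mathrm{id}$ and $p$ as in (S). Summing $p$ rotated copies of $\Sigma$ with disjoint sets of variables $y$, we may assume that $\pi$ extends to $y$ and permutes the summands. It suffices to find an invariant minimizer of $\Sigma$. We may assume that $\Sigma$ is finite somewhere.

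Build an instance $J$ of $\Gamma$, depending on a number $n$, as follows.

- Keep the constants and equalities.
- For each summand that is a cover of some $N_l(I)$, include $n$ copies of the corresponding constraints of $\Gamma$.
- For each constraint $c_k$ of that cover, add one fresh copy of $I$, called a *guard*. Link its scope of $c$ to the scope of $c_k$ by equalities.

The permutation $\pi$ extends to a symmetry of $J$.

We claim that, for $j\le l$, the set $O_j(J)$ consists of the assignments that satisfy all constants and equalities and put each guard $I$ in $O_j(I)$. For $j=0$ this holds because a feasible guard gives finite cost to the constraint it guards.

Assume the claim for $j<l$, and consider coordinate $j+1$ on $O_j(J)$. Each guard contributes at least $o_{j+1}(I)$. Each copy of an $m$-cover has its scopes in the $R_c^j$. By part 3 at level $j$, it contributes at least $m\,o_{j+1}(I)$, with equality when its guards lie in $O_{j+1}(I)$. All these bounds can be attained together, since any assignment with $\Sigma<\infty$ extends to one that puts each guard in $O_l(I)$. This proves the claim.

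Consequently $O_l(J)$ projects onto the set where $\Sigma$ is finite. On $O_l(J)$, coordinate $l+1$ of the cost is $n\Sigma$ plus a term bounded independently of $n$. For large $n$, every optimum of $J$ therefore minimizes $\Sigma$. By (S), one of these optima is invariant.

(3) By part 1, $N_l(I)$ is good for $\mathcal F_l$ and has minimum $o_{l+1}(I)$. Theorem 3 gives the inequality. The average of all assignments in $O_{l+1}(I)$ is an optimal fractional assignment with supports $R_c^{l+1}$. Now (∗) gives the equality. ∎

### B.2 The crisp problems that arise

Let $T_c^l$ be the set of tuples that have positive weight at $c$ in some optimal fractional assignment of $N_l(I)$. Let $\Delta_{l+1}$ consist of the constants and all relations $T_c^l$, as $I$ varies. Let $\Delta_0$ consist of the relations $\{t:f(t)<\infty\}$ for $f\in\Gamma$. All these sets are finite, because arities are bounded.

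**Lemma 2.** Each $\Delta_l$, for $0\le l\le r$, has a cyclic polymorphism.

*Proof.* Fix a large prime $p$. For $\Delta_0$, take the variable set $D^p$. For every $f\in\Gamma$ and every $p$ tuples of finite cost for $f$, write the tuples as rows and apply $f$ to the columns. The finite-cost assignments of this instance are exactly the polymorphisms of arity $p$, which include the projections. Rotation is a symmetry, so (S) supplies a cyclic one.

Next we show that each $T_c^l$ is the set of minimizers of a function in $\mathcal F_l$. The optimal fractional assignments form a face of a rational polytope. So one of them is rational and has all the supports $T_c^l$. Represent it by an assignment $s$ of an $m$-cover with permutations $\rho_{c,i}$.

Form the cover whose fibres are indexed by the permutations $\gamma$ of $[m]$, and in which the $i$-th variable of $c_\gamma$ is $(v_{c,i},\rho_{c,i}\circ\gamma)$. For each $k\in[m]$, the assignment

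$$s_k(v,\gamma)=s(v,\gamma(k))$$

has the same average as $s$, so it is a minimizer. It gives $c_{\mathrm{id}}$ the tuple that $s$ gives $c_k$. Conversely, every minimizer averages to an optimal fractional assignment. Hence the minimizers project onto exactly $T_c^l$ at $c_{\mathrm{id}}$, and minimizing over the other variables gives the required function.

For each $T\in\Delta_{l+1}$, choose $F_T\in\mathcal F_l$ with minimizers $T$ and finite minimum. On the variable set $D^p$, sum the functions $F_T$ applied to the columns of every $p$ tuples from $T$. A projection minimizes all summands at once. So the minimizers of the sum are the polymorphisms of $\Delta_{l+1}$, and Lemma 1(2) supplies a cyclic one. ∎

By Theorem 1, each $\mathrm{CSP}(\Delta_l)$ is in P. Since constants are available, we can also find a solution, and compute the projection of the solution set onto each scope, in polynomial time.

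### B.3 The algorithm

Let $e_1,\dots,e_d\in\mathbb R^r$ be the finite costs occurring in $\Gamma$. The *count vector* of a fractional assignment records the total weight given to each $e_i$. Define

$$W_l=\Bigl\{w\in\mathbb Q^d:\ \text{the first } l \text{ coordinates of } \textstyle\sum_i w_ie_i \text{ vanish}\Bigr\}.$$

These subspaces depend only on $\Gamma$, and rational equations for them are built into the algorithm.

For an instance with $n$ constraints, try every $x\in\{0,\dots,n\}^d$ as the count vector of an optimum. First compute the $R_c^0$ using $\mathrm{CSP}(\Delta_0)$. Then, for $l=0,\dots,r-1$:

1. By linear programming, find the tuples that have positive weight in some rational fractional assignment supported on the $R_c^l$ with count vector in $x+W_{l+1}$.
2. Take these sets of tuples as a crisp instance, and compute the projections of its solution set. Use them as the relations $R_c^{l+1}$.

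Abandon $x$ if a crisp instance has no solution or uses a relation outside $\Delta_{l+1}$. Otherwise, output a solution of the last crisp instance.

Suppose $x$ is the count vector of an optimum. By Lemma 1(3), the fractional assignments in step 1 are exactly the rational optima of $N_l(I)$. So step 1 computes the $T_c^l$. By (∗) and Lemma 1, the crisp instance in step 2 has solution set $O_{l+1}(I)$. The output therefore belongs to $O_r(I)$. Every step takes polynomial time. ∎

## Appendix C: Cut Levels

We prove Theorem 5. The *profile* of an assignment counts, for each $f\in\Gamma$ and each tuple $t$, the $f$-constraints that receive $t$. It determines the value of the assignment.

Since $ab\le a$, the profiles with value in $U$ form a downward closed subset of a finite power of $\mathbb N$. By Dickson's lemma, this set is a finite union of sets $\{x:x\le B\}$, where each $B$ has entries in $\mathbb N\cup\{\omega\}$. In particular, witnesses can be checked in polynomial time.

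Call such a $B$ a *template*, with domain $D_B=D$ and *capacities* $B(f,t)$. We also allow restrictions of templates to smaller domains. Write $I\to B$ if some assignment into $D_B$ has profile at most $B$. A *morphism* $B\to B'$ is a map $h:D_B\to D_{B'}$ such that

$$\sum_{t:\,h(t)=t'}B(f,t)\le B'(f,t')\qquad\text{for all } f,t'.$$

Morphisms compose with each other and with assignments.

Thus the positive instances are those that map to some member of a finite list of templates. While a template has a non-surjective endomorphism, restrict it to the image. While a template maps to another member of the list, delete it. Neither step changes the problem. Afterwards, every morphism within the list is a bijective endomorphism. Having finite order, it preserves capacities exactly.

Let $\Delta_B$ consist of the constants on $D_B$ and the relations $\{t:B(f,t)=\omega\}$.

**Tractable case.** Suppose every $\Delta_B$ has a cyclic polymorphism. To test $I\to B$, enumerate the boundedly many constraints that receive tuples of finite capacity, together with those tuples. Check the capacities, and solve the rest in $\mathrm{CSP}(\Delta_B)$. This takes polynomial time and yields a witness.

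**Hard case.** Otherwise some $\mathrm{CSP}(\Delta_B)$ is NP-complete. Let $X$ be an instance of it, and let $K\ge1$ exceed all finite capacities in the list. We may assume that no variable of $X$ is fixed to two different constants. Build $I$ as follows.

- Add the elements of $D_B$ as variables, and replace each variable fixed to $a$ by the variable $a$.
- Include $K$ copies of each remaining constraint of $X$, read over $\Gamma$.
- Include $\min(B(f,t),K)$ copies of $f(t)$, for every $f$ and every tuple $t$ over $D_B$.

A solution of $X$, extended by the identity on $D_B$, gives $I\to B$.

Conversely, suppose $s$ witnesses $I\to B'$. Every constraint repeated $K$ times must receive a tuple of capacity $\omega$. So the restriction $h$ of $s$ to $D_B$ is a morphism $B\to B'$. Hence $B'=B$, the map $h$ is a bijection that preserves capacities, and $h^{-1}\circ s$ solves $X$. ∎

## Appendix D: An Intermediate Problem

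We prove Theorem 7, assuming P ≠ NP.

### D.1 A family of languages

Let $D=\{0,1,\uparrow,\downarrow\}$ and $b=(0,4,0)$. Put

$$\phi(0)=\phi(1)=(0,0,0),\qquad\phi(\uparrow)=(0,1,0),\qquad\phi(\downarrow)=(0,0,-1).$$

For $0<\alpha<1$, the language $\Gamma_\alpha$ has three cost functions.

- $\mathrm{clause}(x,y,z)=b+\alpha(\phi(x)+\phi(y)+\phi(z))$ if all three arguments are arrows or if $(x,y,z)$ is a permutation of $(1,0,0)$. Otherwise its value is $\bot$.
- $\mathrm{offset}(x)=b-\phi(x)$.
- $\mathrm{root}(x)=b+(1,0,-1)$ if $x\in\{0,1\}$, and $b+(1,0,0)$ otherwise.

With two or more root constraints, every assignment has value $\bot$. Suppose there is at most one. Then truncation does not affect assignments that are allowed by all clauses.

Let $n_v$ count the occurrences of $v$ in clauses, let $m_v$ count its offsets, and put $\delta_v=\alpha n_v-m_v$. Up to a constant, the cost of an allowed assignment is $\sum_v\delta_v\phi(s(v))$, reduced by $(0,0,1)$ if there is a root and its variable is Boolean.

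In each connected component, an allowed assignment uses only Boolean values or only arrows. The best arrow for $v$ is $\uparrow$ if $\delta_v<0$, contributing $(0,\delta_v,0)$. Otherwise it is $\downarrow$, contributing $(0,0,-\delta_v)$.

Call the component $C$ of the root *balanced* if $\delta_v\ge0$ on $C$ and $\sum_{v\in C}\delta_v<1$. If $C$ is balanced and its clauses have a Boolean solution, then the optima on $C$ are exactly its Boolean solutions. In every other case, and on every other component, the best arrows are optimal.

Writing $a_j=\lfloor\alpha j\rfloor$, the component is balanced iff

$$m_v\le a_{n_v}\ \text{ for all } v\in C,\qquad\text{and}\qquad a_{\sum_Cn_v}\le\sum_Cm_v. \tag{4}$$

So the description of the optima depends only on the sequence $\mathbf a=(a_j)$.

For any integer sequence $\mathbf a$ with $a_0=0$, let $L_{\mathbf a}$ be the set of instances with exactly one root whose component satisfies (4) and has a Boolean solution. Let $\Phi_{\mathbf a}(I)$ assign $\downarrow$ to $v$ if $m_v\le a_{n_v}$, and $\uparrow$ otherwise. If $I\in L_{\mathbf a}$, it instead uses the lexicographically first Boolean solution on $C$. For $a_j=\lfloor\alpha j\rfloor$, the function $\Phi_{\mathbf a}$ solves $\mathrm{SOFT}(\Gamma_\alpha)$.

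### D.2 Easy and hard sequences

**Easy sequences.** For a rational $p/q$, put $a_j=\lceil jp/q\rceil-1$ for $j\ge1$. Each finite prefix of this sequence comes from all reals sufficiently close to $p/q$ from below. We have

$$jp/q-1\le a_j\le jp/q-1/q.$$

If $|C|\ge2$, then $n_v\ge1$ on $C$, and (4) gives $|C|\le q$. So $\Phi_{\mathbf a}$ is computable in polynomial time.

**Hard sequences.** Let $a_j=\lfloor\beta j\rfloor$ for a quadratic irrational $\beta\in(0,1)$. Its continued fraction has bounded partial quotients, and its convergents lie alternately below and above it. Hence, for every $k$, we can find a positive $q=O(k)$ with $q\beta-a_q<1/(3k)$.

Take a connected positive 1-in-3-SAT formula with $k$ clauses. Repeat each clause $q$ times, give each variable $a_q$ offsets for each of its original occurrences, and add one root. The component is balanced, so the instance belongs to $L_{\mathbf a}$ iff the formula is satisfiable. Thus $L_{\mathbf a}\notin\mathrm P$.

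### D.3 Diagonalization

We construct $\mathbf a$ term by term, starting with $a_1=0$. We meet the following requirements in the order $H_1,E_1,H_2,E_2,\dots$

- $H_i$: the $i$-th clocked polynomial-time machine does not decide $L_{\mathbf a}$.
- $E_i$: the $i$-th clocked polynomial-time oracle machine does not decide SAT with oracle $\Phi_{\mathbf a}$.

At every moment, the reals consistent with the terms chosen so far form a nonempty interval $[x,y)$ with rational endpoints. When we start on $H_i$, we take as *target* the hard sequence of $x+(\sqrt2-1)(y-x)$. When we start on $E_i$, we take the easy sequence of $y$. In both cases the target extends the terms already chosen.

At step $j$, copy $a_j$ from the target. Then spend $j$ computation steps searching for an input on which the current machine fails for the target sequence. Accept a failure only if it depends on no terms beyond $a_j$. For $H_i$, require also that the closure of the current interval excludes the $i$-th rational number. On success, pass to the next requirement.

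Every search eventually succeeds. For $H_i$, the target language is not in P and the target real is irrational. For $E_i$, the target oracle is computable in polynomial time, while SAT is not in P. Later terms do not affect an accepted failure.

The closed intervals shrink to an irrational number $\alpha$, and $a_j=\lfloor\alpha j\rfloor$ for all $j$. The targets used up to step $j$ have descriptions of $O(\log j)$ bits. So $a_j$ is computable in time polynomial in $j$, and the values of assignments can be compared in polynomial time.

If $\mathrm{SOFT}(\Gamma_\alpha)$ were tractable, we could decide $L_{\mathbf a}$ in polynomial time by checking (4) and looking for a Boolean solution of $C$ in the output list. This contradicts the requirements $H_i$. If it were NP-hard, SAT would reduce to $\Phi_{\mathbf a}$, contradicting the requirements $E_i$. ∎
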